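\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\LCP}{LCP}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\begin{document}

\title{Approximate pattern matching in constant space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The exact occurrences of a pattern of length $m$ in a text of length $n$ can be found in linear time with a constant number of words besides the read-only input. We ask what remains of this when $k$ mismatches are allowed. For every $s\geq 1$ we give a deterministic algorithm using $\Oh(s)$ words and $\Oh(nk+n\min(k^2,m)/s)$ time, so in particular $\Oh(nk^2)$ time in constant space. We also prove, unconditionally, that reporting the occurrences from left to right with $S$ bits of memory takes $\Omega(n\min(k^2,m)/S)$ time whenever $\log n\leq S\leq \varepsilon\min(k,\sqrt m)$, $k\leq m/2$ and $n\geq 2m$. This holds even for randomized algorithms and binary strings. For $k\leq\sqrt m$ it determines the trade-off below $\varepsilon k$ bits up to a factor of $\Oh(\log n)$. For the edit distance we achieve $\Oh(nk^2)$ time with $\Oh(k)$ words. Thus for every fixed $k$ both problems are solvable in linear time and constant space. The previous small-space solutions needed at least $k$ words, and lost logarithmic factors even for $k=1$.
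\end{abstract}

\section{Introduction}

Finding a pattern in a text requires almost no memory. Galil and Seiferas~\cite{GS}, and later Crochemore and Perrin~\cite{CP}, showed that if both strings can be read at will, then linear time and a constant number of machine words are enough. No such result seems to be known for approximate matching, where we look for the fragments of the text within Hamming distance $k$ (matching with mismatches) or edit distance $k$ (matching with errors) of the pattern. For a text of length $n$ and a pattern of length $m$, the classical algorithms of Landau and Vishkin~\cite{LV86,LV89} solve both problems in time proportional to $nk$, but their data structures take $\Omega(m)$ words. The naive algorithm for mismatches works in constant space, but takes $\Theta(nm)$ time.

Much effort has gone into the range between these extremes. With $\Ot$ hiding factors polylogarithmic in $n$, the best previous small-space bounds are:
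\begin{enumerate}
\item for mismatches, $\Oh(nk\log m)$ time and $\Oh(k\log m)$ words deterministically, by Bathie, Kociumaka, and Starikovskaya~\cite{BKS};
\item for mismatches, $\Ot(n\sqrt k)$ time and $\Ot(k)$ words with randomization, by Clifford, Kociumaka, and Porat~\cite{CKP}, and a trade-off for $\Ot(s)$ words with $s\geq k$, by Golan, Kociumaka, Kopelowitz, and Porat~\cite{GKKP};
\item for errors, $\Ot(nk^4)$ time and $\Ot(k^4)$ words deterministically~\cite{BKS}, and $\Ot(nk^2)$ time and $\Ot(k^2)$ words with randomization, by Bhattacharya and Kouck\'y~\cite{BK}.
\end{enumerate}
These algorithms are online, and the randomized ones work in a stream, where space $\Omega(k)$ is necessary. With random access to the input there is no such barrier. Yet with $o(k)$ words we know of nothing better than the naive algorithm and its blockwise acceleration by convolutions, and we know of no linear-time constant-space solution even for $k=1$.

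We close this gap. Put $\mu=\min(k^2,m)$. We show that $\Oh(s)$ words suffice to solve matching with mismatches deterministically in $\Oh(nk+n\mu/s)$ time. This gives $\Oh(nk^2)$ time in constant space, and $\Oh(nk)$ time in $\Oh(\min(k,m/k))$ words, which improves both bounds of~\cite{BKS} in the offline setting. The quadratic dependence on $k$ is unavoidable. We prove that $\Omega(n\mu/S)$ time is needed with $S$ bits, for all $S$ from $\log n$ up to a constant fraction of $\min(k,\sqrt m)$. In particular, for $\sqrt m\leq k\leq m/2$ the naive algorithm is optimal in constant space up to a logarithmic factor. For $k\leq\sqrt m$ the trade-off has a jump: $\varepsilon k$ bits force $\Omega(nk)$ time, while $\Ot(k)$ bits allow $\Ot(n\sqrt k)$ time~\cite{CKP}. Finally, we solve matching with errors deterministically in $\Oh(nk^2)$ time and $\Oh(k)$ words.

Our algorithms build on known combinatorial tools. Marking shifts with aperiodic fragments, called breaks, goes back to Cole and Hariharan~\cite{CH} and to Amir, Lewenstein, and Porat~\cite{ALP}. The decomposition into breaks and almost periodic regions, the majority vote, and the counting of aligned deviations from a period are adapted from Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW}, who refined the work of Bringmann, K\"unnemann, and Wellnitz~\cite{BKW}. The difficulty here is that we can store neither the decomposition, nor the deviations, nor a counter per shift. We therefore arrange the marks so that the next $s$ marked shifts can be regenerated from scratch in $\Oh(m)$ time. The lower bound uses the method of Borodin and Cook~\cite{BC}. The closest earlier result of this kind is Abrahamson's~\cite{Abr} time-space lower bound for patterns whose positions are sets of letters. In our problem a single pair of letters can certify an occurrence, so we measure progress by the shifts that an algorithm rules out.

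Section~\ref{sec:prelim} fixes the model and recalls the basic tools. In Section~\ref{sec:decomp} we decompose the pattern, and in Section~\ref{sec:marks} we define the marks and show how to enumerate them. Section~\ref{sec:mism} turns this into the algorithm for mismatches, and Section~\ref{sec:lower} proves the lower bound. Errors are treated in Section~\ref{sec:errors}.

\section{Preliminaries}
\label{sec:prelim}

Positions start at $0$, and $X[i..j)$ is the fragment $X[i]\ldots X[j-1]$. We have a pattern $P$ of length $m$, a text $T$ of length $n$, and a threshold $k$, where $1\leq k\leq m\leq n$. We work on a RAM with words of $\Theta(\log n)$ bits. The input is read-only, the output is a write-only stream, and neither counts towards the space. Our algorithms use letters only in equality tests.

A \emph{shift} is an integer $x\in[0,n-m]$, and $\Ham(x)$ is the number of $i$ with $P[i]\neq T[x+i]$. In matching with mismatches, the \emph{occurrences} are the shifts with $\Ham(x)\leq k$. In matching with errors, an occurrence is a fragment $T[x..e)$ whose edit distance to $P$ is at most $k$, and we report each ending position $e$ once.

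A positive integer $q$ is a period of $X$ if $X[i]=X[i+q]$ whenever both letters exist. We use three classical results.
\begin{enumerate}
\item If $X$ has periods $p$ and $q$, and $p+q\leq|X|$, then it has period $\gcd(p,q)$~\cite{FW}.
\item The exact occurrences of $X$ in $Y$ can be listed from left to right in $\Oh(|X|+|Y|)$ time and $\Oh(1)$ words, using only equality tests on letters~\cite{GS}.
\item If more than half of $t$ items are equal, one of them can be found with $\Oh(t)$ equality tests, storing a pointer and a counter~\cite{BM}. If there is no majority, this procedure returns an arbitrary item.
\end{enumerate}

\begin{definition}
A string is \emph{$z$-periodic} if it has a period not exceeding $z$. A \emph{$z$-break} is a string of length $6z$ that is not $z$-periodic.
\end{definition}

Every string of length at most $z$ is $z$-periodic. Two exact occurrences of a $z$-break start more than $z$ positions apart.

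\begin{lemma}\label{lem:period}
In $\Oh(z)$ time and $\Oh(1)$ words we can test whether a string $X$ of length $6z$ is $z$-periodic, and if so find its smallest period.
\end{lemma}
\begin{proof}
Find the smallest $q\in[1,z]$ such that $X[0..2z)$ occurs in $X$ at position $q$, and check whether $q$ is a period of $X$. Suppose that the smallest period of $X$ is $p\leq z$. Then $q$ exists and $q\leq p$. The prefix $X[0..2z+q)$ has periods $p$ and $q$, hence also $g=\gcd(p,q)$. As $g$ divides $p$, it is a period of the whole $X$. So $g=q=p$.
\qed
\end{proof}

\section{Decomposing the pattern}
\label{sec:decomp}

In Sections~\ref{sec:decomp}--\ref{sec:mism} we consider mismatches, and set
$$z=\left\lfloor \frac{m}{36k}\right\rfloor,\qquad L=6z.$$
If $z=0$, the naive algorithm takes $\Oh(nm)=\Oh(nk)$ time. So we assume $z\geq1$, and then $6kL\leq m\leq 72kz$.

A \emph{reference} is a periodic string indexed by all integers. Each reference we use is the periodic extension of a fragment of the input. It is therefore described by $\Oh(1)$ words, and its letters can be accessed in constant time.

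\begin{definition}
A \emph{region} consists of an interval $R=[a,b)$ of pattern positions, a positive integer $w$ called its \emph{weight}, and a reference $\rho$ with smallest period $q\leq z$. We require that $|R|\geq wL$ and that the set of \emph{deviations}
$$A=\{i\in R: P[i]\neq\rho[i]\}$$
has at most $w$ elements. The region is \emph{full} if $|A|=w$. A \emph{part} is either a full region or a fragment of $P$ that is a $z$-break. A break has weight $1$.
\end{definition}

\begin{lemma}\label{lem:decomp}
In $\Oh(m)$ time and $\Oh(1)$ words we can either
\begin{enumerate}
\item[(a)] list disjoint parts of total weight $W$, where $2k\leq W<4k$, or
\item[(b)] find a region of weight $2k$ with $R=[0,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep a position $p$ and the total weight $W$ listed so far. Both start at zero, and we maintain $p\leq 2WL$. The following step is repeated while $W<2k$. Note that then $p+(2k+1)L\leq 6kL\leq m$.

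Apply Lemma~\ref{lem:period} to $P[p..p+L)$. If this is a break, list it and move $p$ past it. Otherwise let $\rho$ be its periodic extension. Let $e_t$ be the length of the shortest interval starting at $p$ that contains $t$ positions where $P$ and $\rho$ differ, or infinity if there is none. We have $e_1>L$. Scan to the right, looking for the smallest $w\leq 2k$ with $e_w\leq(w+1)L$.

If such $w$ exists, then $e_w>wL$. This is clear for $w=1$, and otherwise $e_w>e_{w-1}>wL$. So $[p,p+e_w)$ is a full region of weight $w$ and length at most $2wL$. We list it and move $p$ past it.

If there is no such $w$, then $[p,p+(2k+1)L)$ contains fewer than $2k$ deviations from $\rho$. Extend this interval one position at a time, first to the right and then to the left, until it contains $2k$ deviations or covers the pattern. If it has $2k$ deviations, this single full region is the entire answer~(a). Otherwise we have answer~(b). In both cases we stop.

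Every step adds at most $2k$ to $W$, so $W<4k$ at the end. A step that moves $p$ takes time proportional to the distance moved, and the remaining kind of step occurs at most once. To avoid listing parts that are later abandoned, we first run the procedure silently to learn how it ends.
\qed
\end{proof}

The list of parts is never stored. Whenever we need it, we run the procedure again and handle the parts as they appear.

\section{Generating marks in small space}
\label{sec:marks}

Divide the shifts into \emph{blocks}, which are the nonempty sets of shifts lying in the intervals $[tz,(t+1)z)$. Define \emph{$w$-superblocks} in the same way from the intervals $[twz,(t+1)wz)$. Every block lies in one $w$-superblock. If $wz\leq m$, there are at most $2n/(wz)$ $w$-superblocks.

We first find the text counterpart of the deviations of a region. Call a shift $x$ \emph{close} for the region if $T[x+i]\neq\rho[i]$ for at most $2w$ positions $i\in R$.

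\begin{lemma}\label{lem:text}
Given a region and a $w$-superblock $J$, where $w$ is the weight of the region, we can compute in $\Oh(|R|)$ time and $\Oh(1)$ words a reference $\tau$ with period $q$ and an interval $I$ of $\Oh(|R|)$ text positions, such that the set $D=\{j\in I: T[j]\neq\tau[j]\}$ has at most $4w$ elements and the following hold for every $x\in J$.
\begin{enumerate}
\item If $x$ is close, then $\tau[x+i]=\rho[i]$ for all integers $i$.
\item If $T$ and $\tau$ differ on at most $2w$ positions of $x+R$, then all these positions belong to $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0=\min J$ and $c=x_0+a+wz$. Since $|R|\geq 6wz$, the interval $[c,c+5wq)$ is contained in $x+R$ for every $x\in J$. Cut $T[c..c+5wq)$ into $5w$ pieces of length $q$ and run the majority procedure on them, in $\Oh(wq)$ time. Let $\tau$ be the periodic extension of the returned piece, taken at its position in $T$. If $x$ is close, then at least $3w$ of the pieces equal $\rho[c-x..c-x+q)$. This proves the first property.

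The union of the intervals $x+R$ over $x\in J$ is an interval of length at most $2|R|$. Within it, scan from $c$ to the right until $2w$ differences between $T$ and $\tau$ have been seen or the interval ends. Scan likewise from $c-1$ to the left. Let $I$ consist of the scanned positions. The second property holds because $x+R$ is an interval containing $c$.
\qed
\end{proof}

\begin{definition}
A break starting at position $a$ of $P$ puts a \emph{mark} on the shift $x$ if it occurs exactly at position $x+a$ of $T$. A region of weight $w$ puts one mark on $x$ for each pair $(i,j)\in A\times D$ with $j-i=x$, where $D$ is given by Lemma~\ref{lem:text} for the $w$-superblock containing $x$.
\end{definition}

\begin{proposition}\label{prop:count}
In both cases of Lemma~\ref{lem:decomp} there are $\Oh(nk^2/m)$ marks in total.
\end{proposition}
\begin{proof}
A break creates at most $2n/z$ marks. A region of weight $w$ creates at most $4w^2$ marks per superblock, so at most $8wn/z$ in total. The weights add up to less than $4k$, and $z\geq m/(72k)$.
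\qed
\end{proof}

We allow each mark to carry a small positive \emph{value}, computable in constant time from its pair $(i,j)$. The default value is $1$. The \emph{score} of a shift is the sum of the values of its marks.

\begin{lemma}\label{lem:round}
Let $1\leq s\leq z$, and let $[x,y)$ be contained in a block. In $\Oh(m)$ time and $\Oh(s)$ words we can find the $s$ smallest marked shifts in $[x,y)$, or all of them if there are fewer, in increasing order and with their scores.
\end{lemma}
\begin{proof}
We keep a sorted buffer of at most $s$ distinct shifts with partial scores. Merging a sorted list of at most $s$ marks into the buffer takes $\Oh(s)$ time: we add up the values of equal shifts and keep only the $s$ smallest shifts.

Run the procedure of Lemma~\ref{lem:decomp}. A break puts at most one mark in $[x,y)$. We find it by exact matching in $\Oh(z)$ time and merge it in.

For a region, apply Lemma~\ref{lem:text}. Membership in $A$ and in $D$ can now be tested in constant time. Scan $R$ to visit the elements $i\in A$ in increasing order. Keep a queue holding the $s$ smallest elements of $D$ that are at least $i+x$, or all of them if there are fewer. When $i$ grows, drop the elements that became too small, and refill the queue using a pointer that only moves to the right through $I$. For each $i$, merge into the buffer the marks $(i,j)$ with $j$ in the queue and $j-i<y$. The region takes $\Oh(|R|+ws)$ time.

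The parts are disjoint and their total weight is $\Oh(k)$, so the whole procedure takes $\Oh(m+ks)=\Oh(m)$ time. Only marked shifts of $[x,y)$ enter the buffer. Consider one of the $s$ smallest such shifts. For each of its marks $(i,j)$, fewer than $s$ elements of $D$ lie in $[i+x,j)$, so $j$ is in the queue when $i$ is visited. The shift is also never removed from the buffer. Hence its final score is correct.
\qed
\end{proof}

\begin{lemma}\label{lem:sweep}
For every $s\geq 1$ we can enumerate all marked shifts in increasing order, with their scores, in $\Oh(nk+n\mu/s)$ time and $\Oh(s)$ words.
\end{lemma}
\begin{proof}
We may assume $s\leq z$, because $\mu/z\leq 72k$. In each block apply Lemma~\ref{lem:round} repeatedly, starting just after the last shift returned, until fewer than $s$ shifts are returned. There are $\Oh(nk/m)$ blocks. By Proposition~\ref{prop:count}, the number of marked shifts is $\Oh(\min(nk^2/m,n))=\Oh(n\mu/m)$. So there are $\Oh(nk/m+n\mu/(ms))$ applications, each taking $\Oh(m)$ time.
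\qed
\end{proof}

\section{Detecting occurrences with mismatches}
\label{sec:mism}

We treat the two outcomes of Lemma~\ref{lem:decomp} separately. In the first, the scores leave so few shifts that we can check them letter by letter.

\begin{lemma}\label{lem:casea}
In case (a), all occurrences and their distances can be reported from left to right in $\Oh(nk+n\mu/s)$ time and $\Oh(s)$ words.
\end{lemma}
\begin{proof}
We claim that a part of weight $w$ that contains $u$ mismatches at shift $x$ puts at least $w-u$ marks on $x$. This is clear for a break, and also whenever $u\geq w$. So consider a full region and $u<w$. Then $x$ is close, and Lemma~\ref{lem:text} shows that $\tau[x+i]=\rho[i]$ for all $i$, and that all differences between $T$ and $\tau$ in $x+R$ belong to $D$. At least $w-u$ elements $i\in A$ satisfy $T[x+i]=P[i]$. Each of them has $T[x+i]\neq\tau[x+i]$, so $x+i\in D$. The claim follows.

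As the parts are disjoint, every occurrence has at least $W-k\geq k$ marks. By Proposition~\ref{prop:count}, only $\Oh(nk/m)$ shifts have this many. We run the enumeration of Lemma~\ref{lem:sweep} and verify each such shift naively, in $\Oh(nk)$ total time.
\qed
\end{proof}

In the second case there can be many occurrences, but the scores determine the distances.

\begin{lemma}\label{lem:caseb}
In case (b), all occurrences and their distances can be reported from left to right in $\Oh(nk+n\mu/s)$ time and $\Oh(s)$ words.
\end{lemma}
\begin{proof}
Here $R=[0,m)$ and $w=2k$. Fix a block, and compute $\tau$ and $I$ for the superblock containing it. Call $x$ \emph{aligned} if $\tau[x+i]=\rho[i]$ for all $i$. The periods of $\rho$ are exactly the multiples of $q$, so the aligned shifts form at most one residue class modulo $q$. We find this class by searching for $\rho[0..q)$ in $\tau[0..2q)$.

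Let $d(x)$ be the number of positions in $[x,x+m)$ where $T$ and $\tau$ differ. An occurrence differs from $\rho[0..m)$ on at most $|A|+k\leq 2w$ positions. It is therefore close, hence aligned, and has $d(x)\leq 2w$. For every aligned $x$ with $d(x)\leq2w$, the positions counted by $d(x)$ belong to $D$, so
$$\Ham(x)=|A|+d(x)-\sum_{i\in A,\; x+i\in D}v(i,x+i),$$
where $v(i,j)=2$ if $P[i]=T[j]$, and $v(i,j)=1$ otherwise. Indeed, a position where exactly one of the two strings deviates from the reference is a mismatch. A position where both deviate is counted twice in $|A|+d(x)$, and $v$ corrects for this.

Give the mark $(i,j)$ the value $v(i,j)$, so that the sum above is the score of $x$. We go through the shifts in order, taking the nonzero scores from Lemma~\ref{lem:sweep}. At the start of each block we compute $\tau$, $|A|$, the residue class, and $d$ in $\Oh(m)$ time. Then we update $d$ in constant time per shift. This adds $\Oh(nk)$ time.
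\qed
\end{proof}

\begin{theorem}\label{thm:upper}
For every $s\geq1$, all occurrences with at most $k$ mismatches can be reported from left to right, with their distances, by a deterministic algorithm using $\Oh(nk+n\min(k^2,m)/s)$ time and $\Oh(s)$ words.
\end{theorem}

Taking $s=1$ gives $\Oh(n\min(k^2,m))$ time in constant space. Taking $s=\lceil\min(k,m/k)\rceil$ gives $\Oh(nk)$ time.

\section{Lower bound for matching with mismatches}
\label{sec:lower}

We prove the lower bound for branching programs on binary inputs. A program with \emph{space} $S$ is a directed graph with at most $2^S$ nodes, one of them initial. Each nonterminal node reads one letter of $P$ or $T$ and has an outgoing edge for each value. Each edge can write any sequence of outputs. The \emph{time} is the largest number of reads on any input, so all other computation is free. A randomized program is a distribution over such programs that gives the correct output on each input with probability at least $2/3$.

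A RAM algorithm with $s$ words gives a program with space $\Oh(s\log n)$, whose nodes are the memory configurations. If it tosses coins, we add a step counter and draw the coins in advance. The counter takes $\Oh(\log n)$ bits, since for running times above $n^2$ there is nothing to prove.

The bound applies to each of two output conventions:
\begin{enumerate}
\item[(i)] the occurrences are reported from left to right, without distances;
\item[(ii)] the occurrences are reported with their distances, in any order.
\end{enumerate}
The algorithm of Theorem~\ref{thm:upper} satisfies both.

Assume $n\geq 2m$, $k\leq m/2$, and $\log_2 n\leq S\leq 10^{-5}\min(k,\sqrt m)$. Put
$$\kappa=\min\left(\left\lfloor \frac k3\right\rfloor,\left\lfloor\frac{\sqrt m}{5}\right\rfloor\right),\qquad \ell=\left\lfloor\frac{m}{6\kappa}\right\rfloor,\qquad N=\kappa\ell .$$
Then $\kappa\geq 820(S+2)$, $\ell\geq4\kappa$, and $m/12\leq N\leq m/6$. Let $r=k+1-3\kappa$ under convention (i), and $r=k-3\kappa$ under convention (ii). In both cases $0\leq r\leq m/2$.

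A \emph{cell} is a string of length $\ell$ with a single one, at a uniformly random position. All cells are independent. The pattern is
$$P=0^N\,P'\,0^{m-2N-r}\,1^r,$$
where $P'$ consists of $\kappa$ cells. The text consists of $g=\lfloor n/(m+N)\rfloor$ \emph{segments}, followed by zeros. Each segment has the form
$$0^N\,T'\,0^{m-2N},$$
where $T'$ consists of $2\kappa$ fresh cells. The first $N$ positions of each segment are \emph{test shifts}. A \emph{collision} at a test shift is a one of $P'$ aligned with a one of the text. A test shift is \emph{free} if it has no collision.

\begin{proposition}\label{prop:instance}
A test shift $x$ with $\gamma$ collisions has $\Ham(x)=3\kappa+r-2\gamma$. For every choice of the cells, at least $gN/2$ test shifts are free.
\end{proposition}
\begin{proof}
At a test shift the pattern lies within one segment, and $P'$ lies within its $T'$. Since $m-r\geq3N$, the prefix $P[0..m-r)$ covers $T'$, and the suffix $1^r$ meets only zeros. This gives the formula. Each pair of ones from $P'$ and $T'$ collides at no more than one shift, so a segment has at most $2\kappa^2\leq N/2$ test shifts that are not free.
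\qed
\end{proof}

Under (i), a test shift is free exactly when it is not an occurrence. Under (ii), it is free exactly when it is an occurrence with distance $k$. Either way, a correct program has to identify all free shifts. The next lemma says that reading a small constant fraction of $m$ letters does not identify even a few of them, wherever they are.

\begin{lemma}\label{lem:tree}
Let $h=\lfloor N/1000\rfloor$ and $1\leq\Delta\leq\ell/20$. Consider a decision tree of depth at most $h$ in which some leaves are labelled with sets of $\Delta$ test shifts. The probability that the input reaches a labelled leaf and all shifts in its label are free is at most $3\exp(-\kappa\Delta/(20\ell))$.
\end{lemma}
\begin{proof}
We may assume that no position is read twice. Call a cell \emph{open} if its one has not been found and fewer than $\ell/2$ of its positions have been read. Otherwise it is \emph{closed}. Given the earlier answers, a read in an open cell finds the one with probability at most $2/\ell$. So the number $F$ of such finds satisfies
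$$\mathbb E[2^F]\leq(1+2/\ell)^h\leq e^{\kappa/500},$$
and Markov's inequality gives $\Pr[F\geq\kappa/100]\leq e^{-\kappa/250}$. At most $2h/\ell\leq\kappa/500$ cells are read $\ell/2$ times or more. Hence, except with probability $e^{-\kappa/250}$, we reach a leaf with at most $\kappa/80$ closed cells.

Condition on such a leaf, with label $O$. The ones of the open cells are independent, and each is uniform over the unread positions of its cell. Let $X$ be the set of text positions that were read or lie in closed cells. Then $|X|\leq N/1000+N/80$.

We now reveal the ones of $t=\lfloor\kappa/4\rfloor\geq\kappa/5$ open pattern cells, one by one. Let $Y$ be the union of the sets $a+O$ over the pattern positions $a$ of the ones revealed so far. All positions of $Y$ lie in text cells. We always have $|Y|\leq t\Delta\leq N/80$, and so $|X\cup Y|\leq N/32$.

To choose the next cell, let $f(a)=|(a+O)\cap(X\cup Y)|$. Each pair consisting of an element of $O$ and an element of $X\cup Y$ contributes to at most one $f(a)$, so $\sum_a f(a)\leq\Delta N/32$. At least $\kappa/2$ open pattern cells are still unrevealed. Therefore, on one of them the sum of $f$ is at most $\Delta\ell/16$, and we reveal this cell. Its one is uniform over at least $\ell/2$ positions, so the expected value of $f$ there is at most $\Delta/8$. With probability at least $3/4$ this value is below $\Delta/2$. We then call the step \emph{successful}, and it adds at least $\Delta/2$ positions to $Y\setminus X$.

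The number $\Phi$ of unsuccessful steps satisfies $\mathbb E[2^\Phi]\leq(5/4)^t$, so
$$\Pr[\Phi\geq t/2]\leq (5/4)^t\,2^{-t/2}\leq e^{-t/10}\leq e^{-\kappa/50}.$$
Otherwise we end with $|Y\setminus X|\geq t\Delta/4\geq\kappa\Delta/20$.

If all shifts of $O$ are free, then the text has no one in $Y$. The positions of $Y\setminus X$ are unread positions of open text cells, and we have revealed nothing more about these cells. A cell containing $y$ of these positions misses all of them with probability at most $1-y/\ell$. By independence, all cells miss them with probability at most $\exp(-\kappa\Delta/(20\ell))$. Since $\kappa\Delta/(20\ell)\leq\kappa/400$, the two exceptional probabilities are also at most this value.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\geq2m$, $k\leq m/2$, and $\log_2n\leq S\leq10^{-5}\min(k,\sqrt m)$. Under either output convention, every randomized branching program with space $S$ for matching with $k$ mismatches in binary strings takes $\Omega(n\min(k^2,m)/S)$ time.
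\end{theorem}
\begin{proof}
By averaging, fix a deterministic program that is correct with probability at least $2/3$ on our distribution. Make every node remember the last reported shift. This leaves at most $(n+1)2^S\leq2^{2S+1}$ nodes.

We say that the program \emph{declares} a test shift in the following situations. Under (i), it declares the test shifts that it skips when it writes an output, and the test shifts after its last output when it halts. Under (ii), it declares a test shift by reporting it with distance $k$. The shifts declared on an edge depend only on that edge. In a correct run, the declared shifts are exactly the free ones.

Let $\Delta=\lceil40(S+2)\ell/\kappa\rceil$. Then $\Delta\leq41(S+2)\ell/\kappa\leq\ell/20$. For every node $v$, unfold the first $h$ reads starting at $v$ into a decision tree. If at least $\Delta$ distinct shifts are declared on the path to a leaf, label the leaf with $\Delta$ of them. By Lemma~\ref{lem:tree} and the union bound, the probability that any of these trees ends in a leaf labelled with free shifts only is at most
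$$2^{2S+1}\cdot3e^{-2S-4}<1/6.$$
So there is an input on which this does not happen and the program is correct.

Split the run on this input into stages of $h$ reads, the last one possibly shorter. Every stage declares fewer than $\Delta$ distinct shifts. By Proposition~\ref{prop:instance} there are at least $gN/(2\Delta)\geq2$ stages, so the number of reads is at least $hgN/(4\Delta)$. We have $h=\Omega(m)$, $gN=\Omega(n)$, and $\Delta=\Oh(Sm/\kappa^2)$. The number of reads is thus $\Omega(n\kappa^2/S)$, and $\kappa^2=\Omega(\min(k^2,m))$.
\qed
\end{proof}

If $S\leq\min(k,m/k)$, then $k\leq\mu/S$. So Theorem~\ref{thm:upper} with $s=\Theta(S/\log n)$ matches this bound up to a logarithmic factor.

\begin{corollary}
There is a constant $C$ such that for $n\geq2m$, $k\leq m/2$, and $C\log n\leq S\leq10^{-5}\min(k,m/k)$, the optimal time for matching with $k$ mismatches in $S$ bits lies between $\Omega(n\mu/S)$ and $\Oh(n\mu\log n/S)$.
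\end{corollary}

Likewise, with $\Oh(1)$ words the optimal time lies between $\Omega(n\mu/\log n)$ and $\Oh(n\mu)$ whenever $n\geq 2m$, $k\leq m/2$, and $\min(k,\sqrt m)$ exceeds a sufficiently large multiple of $\log n$.

\section{Small-space matching with errors}
\label{sec:errors}

We now allow $\Oh(k)$ words. If $k>m/2$, the standard dynamic programming~\cite{Sellers} takes $\Oh(nk)$ time and $\Oh(k)$ words, so assume $k\leq m/2$.

In this section $z$ is no longer fixed in advance. We look for the scale at which the pattern stops having many breaks. The breaks just below this scale leave $\Oh(n/z)$ places to verify. The lack of breaks at this scale lets us verify each of them in $\Oh(k^2z)$ time, so $z$ cancels out.

A \emph{$z$-factorization} of a string is a partition into $z$-periodic pieces, stored as the list of their endpoints. Its size is the number of pieces. We write $\LCP$ for the length of the longest common prefix.

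\begin{lemma}\label{lem:lcp}
Given $z$-factorizations of $X$ and $Y$, and pointers to the pieces containing $X[i]$ and $Y[j]$, we can compute $\LCP(X[i..|X|),Y[j..|Y|))$ in $\Oh(z(1+t))$ time, where $t$ is the number of piece boundaries that the common prefix reaches.
\end{lemma}
\begin{proof}
Suppose two $z$-periodic strings of equal length agree on their first $2z$ letters. The greatest common divisor of their smallest periods is a period of this common prefix, and so of both strings. Hence the strings are equal. It follows that $2z$ comparisons either find the mismatch or take us to the nearest piece boundary.
\qed
\end{proof}

The next lemma is the greedy search for breaks of Cole and Hariharan~\cite{CH}. Skipping a periodic stretch with one $\LCP$ query follows Gawrychowski and Straszak~\cite{GSt}.

\begin{lemma}\label{lem:greedy}
Given $X$, $z$, and $b\geq1$, we can use $\Oh(b)$ words to either
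\begin{enumerate}
\item find $b$ disjoint $z$-breaks and a $z$-factorization of size $\Oh(b)$ of the prefix of $X$ that ends with the last of them, or
\item establish that $X$ has no $b$ disjoint $z$-breaks and find a $z$-factorization of $X$ of size $\Oh(b)$.
\end{enumerate}
This takes $\Oh(|X|)$ time. Alternatively, it takes $\Oh(bz)$ time and at most $b$ $\LCP$ queries on suffixes of $X$.
\end{lemma}
\begin{proof}
Start at $p=0$ and repeat the following until $b$ breaks are found. If fewer than $6z$ letters remain, cut them into at most six pieces of length at most $z$ and stop. If $X[p..p+6z)$ is a break, take it. Otherwise Lemma~\ref{lem:period} gives its period $q\leq z$, and one $\LCP$ query gives the largest $e$ such that $X[p..e)$ has period $q$. If $e=|X|$, this is the last piece and we stop.

If $e<|X|$, then $X[e-6z+1..e+1)$ is a break. Indeed, a period $q'\leq z$ of this fragment would give
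$$X[e]=X[e-q']=X[e-q'-q]=X[e-q],$$
contradicting the choice of $e$. We take this break, and make the letters between $p$ and its start one piece. Every break taken is cut into six pieces, and $p$ moves past it.

We always take the leftmost break starting at or after $p$. All breaks have the same length, so this rule finds $b$ disjoint breaks whenever they exist. If the queries are answered naively, each iteration takes time proportional to the distance by which $p$ moves.
\qed
\end{proof}

\begin{lemma}\label{lem:scale}
In $\Oh(mk^2)$ time and $\Oh(k)$ words we can find $z=2^tk<2m$, with $t\geq0$, such that $P$ has no $2k$ disjoint $z$-breaks. We also obtain a $z$-factorization of $P$ of size $\Oh(k)$ and, unless $z=k$, a set of $2k$ disjoint $(z/2)$-breaks of $P$.
\end{lemma}
\begin{proof}
Start with the value $z=2^tk$ in $[m,2m)$, for which $P$ is a single piece. While $z>k$, apply Lemma~\ref{lem:greedy} to $P$ at scale $z/2$ with $b=2k$. If it finds $2k$ breaks, stop. Otherwise halve $z$ and keep the new factorization. We answer each $\LCP$ query from the current $z$-factorization in $\Oh(kz)$ time by Lemma~\ref{lem:lcp}. An iteration thus takes $\Oh(k^2z)$ time, and these costs form a geometric series.
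\qed
\end{proof}

Fix this $z$. Divide the ending positions into \emph{bands} of $k$ consecutive positions, and the bands into \emph{groups} of $\lfloor m/(2k)\rfloor$ consecutive bands. There are $\Oh(n/m)$ groups. For each group we trim the text as in~\cite{CH,GSt}.

\begin{lemma}\label{lem:trim}
For a given group, we can find in $\Oh(m)$ time and $\Oh(k)$ words a fragment $T'$ of the text that contains every occurrence ending in the group, together with a $z$-factorization of $T'$ of size $\Oh(k)$.
\end{lemma}
\begin{proof}
Let $c$ be the first position of the group. The length of an occurrence differs from $m$ by at most $k\leq m/2$. So an occurrence $T[x..e)$ ending in the group satisfies $c-2m\leq x\leq c\leq e\leq c+m$. It has no $3k$ disjoint $z$-breaks, because $k$ edits would leave $2k$ of them intact, and these would occur disjointly in $P$.

Apply Lemma~\ref{lem:greedy} with $b=3k$ to $T[c..c+m)$ and to the reversal of $T[c-2m..c)$, both clipped to the text. Let $T'$ be the union of the two factorized fragments. An occurrence extending beyond $T'$ would contain all $3k$ breaks found on that side.
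\qed
\end{proof}

\begin{lemma}\label{lem:verify}
Given the factorizations of $P$ and $T'$, we can report all ending positions of occurrences in a band of the group in $\Oh(k^2z)$ time and $\Oh(k)$ words.
\end{lemma}
\begin{proof}
We run the algorithm of Landau and Vishkin~\cite{LV89} on $P$ and $T'$, which works as follows. Let $F_t(d)$ be the largest $i$ such that $P[0..i)$ is within edit distance $t$ of a suffix of $T'[0..i+d)$, or $-\infty$ if there is none. To compute it, take
$$i=\max\{F_{t-1}(d-1),\;F_{t-1}(d)+1,\;F_{t-1}(d+1)+1\},$$
clipped to the ends of the strings, and add the $\LCP$ of the suffixes starting at $P[i]$ and $T'[i+d]$. At level $t=0$ we start from $i=0$ on the diagonals $d\geq0$. An occurrence ends at position $e$ of $T'$ exactly when $F_k(e-m)=m$.

For the $k$ diagonals of a band, level $t$ is needed only on diagonals within distance $k-t$ of them. So we use $\Oh(k)$ diagonals and store two levels at a time. On a fixed diagonal, each of the at most $k+1$ queries starts at or after the point where the previous one ended. We keep, for every diagonal, a pointer into each factorization. These pointers only move forward, so by Lemma~\ref{lem:lcp} all queries on one diagonal take $\Oh(kz)$ time together.
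\qed
\end{proof}

It remains to select the bands that are worth verifying.

\begin{lemma}\label{lem:filter}
In $\Oh(nk)$ time and $\Oh(k)$ words we can list, from left to right, $\Oh(n/z)$ bands that contain the ending positions of all occurrences.
\end{lemma}
\begin{proof}
If $z=k$, list all bands. Otherwise use the $2k$ breaks from Lemma~\ref{lem:scale}. Suppose the break at position $a$ of $P$ occurs exactly at position $u$ of $T$. We let this exact occurrence vote for every band containing a position within distance $k$ of $u-a+m$. There are at most three such bands.

An optimal alignment of $P$ with an occurrence ending at $e$ leaves at least $k$ of the breaks intact. For each of them it aligns $P[a..m)$ with $T[u..e)$ using at most $k$ edits, so $|u-a+m-e|\leq k$. Hence the band of $e$ gets at least $k$ votes. Exact occurrences of one break are more than $z/2$ apart, so there are $\Oh(kn/z)$ votes in total. Only $\Oh(n/z)$ bands get $k$ votes, and we list these.

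To find them, process $z/k$ consecutive bands at a time. For each break, the relevant exact occurrences lie in a text fragment of length $\Oh(z)$. There are $\Oh(1)$ of them, and we find them in $\Oh(z)$ time. We sort the resulting $\Oh(k)$ votes in $\Oh(k^2)=\Oh(kz)$ time and count them. Over the whole text this takes $\Oh(nk)$ time.
\qed
\end{proof}

We verify each band with Lemma~\ref{lem:verify} as soon as it is listed, and apply Lemma~\ref{lem:trim} whenever we enter a new group. Finding $z$ takes $\Oh(mk^2)$ time, trimming takes $\Oh(n)$ time in total, listing takes $\Oh(nk)$ time, and the verifications take $\Oh(\frac nz\cdot k^2z)$ time.

\begin{theorem}
The ending positions of all occurrences with at most $k$ errors can be reported from left to right by a deterministic algorithm using $\Oh(nk^2)$ time and $\Oh(k)$ words.
\end{theorem}

\section{Conclusions}

For every fixed $k$, approximate pattern matching takes linear time and constant space under both distances. For mismatches the space can be made independent of $k$. This costs a factor of $\min(k^2,m)$ in time, and our lower bound shows that this factor is right up to $\Oh(\log n)$.

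Some questions remain. The logarithmic gap comes from counting words in the algorithm and bits in the lower bound. Can it be closed? The lower bound also relies on reporting many answers, so it says nothing about deciding whether an occurrence exists. Is that problem easier in constant space?

Finally, for errors we have no lower bound, and we use $\Theta(k)$ words. Is $\Oh(nk)$ time possible within this space, as it is for mismatches?

\begin{thebibliography}{99}

\bibitem{Abr} Abrahamson, K.: Generalized string matching. SIAM J. Comput. 16(6), 1039--1051 (1987)

\bibitem{ALP} Amir, A., Lewenstein, M., Porat, E.: Faster algorithms for string matching with $k$ mismatches. J. Algorithms 50(2), 257--275 (2004)

\bibitem{BKS} Bathie, G., Kociumaka, T., Starikovskaya, T.: Small-space algorithms for the online language distance problem for palindromes and squares. In: ISAAC (2023), arXiv:2309.14788

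\bibitem{BK} Bhattacharya, S., Kouck\'y, M.: Streaming $k$-edit approximate pattern matching via string decomposition. In: ICALP (2023), arXiv:2305.00615

\bibitem{BC} Borodin, A., Cook, S.: A time-space tradeoff for sorting on a general sequential model of computation. SIAM J. Comput. 11(2), 287--297 (1982)

\bibitem{BM} Boyer, R.S., Moore, J.S.: MJRTY: a fast majority vote algorithm. In: Automated Reasoning: Essays in Honor of Woody Bledsoe, pp. 105--117 (1991)

\bibitem{BKW} Bringmann, K., K\"unnemann, M., Wellnitz, P.: Few matches or almost periodicity: faster pattern matching with mismatches in compressed texts. In: SODA (2019)

\bibitem{CKW} Charalampopoulos, P., Kociumaka, T., Wellnitz, P.: Faster approximate pattern matching: a unified approach. In: FOCS (2020)

\bibitem{CKP} Clifford, R., Kociumaka, T., Porat, E.: The streaming $k$-mismatch problem. In: SODA (2019), arXiv:1708.05223

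\bibitem{CH} Cole, R., Hariharan, R.: Approximate string matching: a simpler faster algorithm. SIAM J. Comput. 31(6), 1761--1782 (2002)

\bibitem{CP} Crochemore, M., Perrin, D.: Two-way string-matching. J. ACM 38(3), 651--675 (1991)

\bibitem{FW} Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. 16, 109--114 (1965)

\bibitem{GS} Galil, Z., Seiferas, J.: Time-space-optimal string matching. J. Comput. Syst. Sci. 26(3), 280--294 (1983)

\bibitem{GSt} Gawrychowski, P., Straszak, D.: Beating $\Oh(nm)$ in approximate LZW-compressed pattern matching. In: ISAAC (2013), arXiv:1308.6509

\bibitem{GKKP} Golan, S., Kociumaka, T., Kopelowitz, T., Porat, E.: The streaming $k$-mismatch problem: tradeoffs between space and total time. In: CPM (2020), arXiv:2004.12881

\bibitem{LV86} Landau, G.M., Vishkin, U.: Efficient string matching with $k$ mismatches. Theor. Comput. Sci. 43, 239--249 (1986)

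\bibitem{LV89} Landau, G.M., Vishkin, U.: Fast parallel and serial approximate string matching. J. Algorithms 10(2), 157--169 (1989)

\bibitem{Sellers} Sellers, P.H.: The theory and computation of evolutionary distances: pattern recognition. J. Algorithms 1(4), 359--373 (1980)

\end{thebibliography}

\end{document}
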